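\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}

\newcommand{\Si}{\Sigma}
\newcommand{\indep}[3]{#2 \mathrel{\bot_{#1}} #3}
\newcommand{\indepc}[2]{#1 \mathrel{\bot} #2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\red}{\rightsquigarrow}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\begin{document}

\title{The unrestricted implication problem for probabilistic conditional independence is $\Pi^1_1$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
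\maketitle

\begin{abstract}
We show that the implication problem for conditional independence of arbitrary random variables is $\Pi^1_1$-complete. Hence no effective proof system, with or without auxiliary variables, is sound and complete for it. The problem is also $\Pi^1_1$-complete for discrete random variables and for random vectors with a density, and it is $\Pi^0_2$-complete for discrete random variables of finite entropy.
\end{abstract}

\section{Introduction}

We determine the exact complexity of the implication problem for probabilistic conditional independence when the random variables may take infinitely many values. An instance consists of a finite set $\Si\cup\{\phi\}$ of atoms
\[\indep{\vec x}{\vec y}{\vec z},\]
each saying that $\vec y$ and $\vec z$ are independent given $\vec x$. We ask whether
\begin{equation}\label{problem}
\Si\models\phi,
\end{equation}
that is, whether all random variables that satisfy $\Si$ also satisfy $\phi$. Our main result (Theorem \ref{main}) is that \eqref{problem} is $\Pi^1_1$-complete. It is thus as hard as deciding whether a recursive tree is well founded, and the valid implications cannot be enumerated even with an oracle for true arithmetic.

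The search for the laws of conditional independence goes back to Dawid \cite{dawid}, Spohn \cite{spohn}, and Pearl and Paz \cite{pearlpaz}. Studen\'y \cite{studeny} showed that, for variables of finite range, no finite set of rules of the usual kind is complete. A result of this type leaves room for calculi that introduce new variables during a deduction, and for the relational notion of conditional independence \cite{gv} such a calculus exists. There the atoms correspond to embedded multivalued and functional dependencies. Implication is undecidable \cite{herrmann}, and implication over finite relations is not recursively enumerable. Yet Hannula and Kontinen \cite{hk} gave a complete finite axiomatization of \emph{unrestricted} implication, using inclusion atoms and implicitly quantified new variables.

Both of these devices have probabilistic counterparts. Inclusion atoms correspond to the marginal identity atoms of probabilistic team semantics \cite{dhkmv}, and the Start Axiom of \cite{hk} corresponds to the conditionally independent copy used by Zhang and Yeung \cite{zy98}. One may therefore hope that probabilistic conditional independence also becomes axiomatizable once infinite models are admitted. We show that the problem becomes much harder instead. The resulting picture is the following.

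\begin{center}
\begin{tabular}{lll}
Models & Implication & \\ \hline
arbitrary relations & undecidable, in $\Si^0_1$ & \cite{herrmann,hk}\\
random variables of finite range & undecidable, in $\Pi^0_1$ & \cite{li,ky,akns}\\
discrete random variables of finite entropy & $\Pi^0_2$-complete & Theorem \ref{main}\\
discrete random variables & $\Pi^1_1$-complete & Theorem \ref{main}\\
random vectors with a density & $\Pi^1_1$-complete & Theorem \ref{main}\\
arbitrary random variables & $\Pi^1_1$-complete & Theorem \ref{main}
\end{tabular}
\end{center}

All four lower bounds come from one reduction, which has three parts. First we show that the atoms true of the Boolean functions of five fair bits determine the quadratic functions of three of them, up to taking countably many independent copies. Secondly we use this structure to isolate a single copy inside an arbitrary model. This lets us impose propositional constraints on bits. Thirdly we store a counter in a bit $f(X,Y)$, where $X$ and $Y$ are independent. The content of the counter measures how quasirandom $f$ is, and it is finite because $f$ is measurable. Thus we can require a number to be finite without giving any bound for it, which suffices to express that a computation does something infinitely often.

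The closest earlier results are those of Li \cite{li} and of K\"uhne and Yashfe \cite{ky}, who proved undecidability for variables of finite range. The upper bound for that case is due to Abo Khamis, Kolaitis, Ngo and Suciu \cite{akns}. Li observes that his proof also covers countable ranges, because his premises force discrete variables to have finite range. For the same reason it yields no hardness beyond $\Pi^0_1$. Undecidability is also known for approximate implication \cite{yashfe} and for the full first-order theory of independence \cite{lifo}. We know of no earlier proof that \eqref{problem} is undecidable for arbitrary random variables or for vectors with a density. Our counterexamples have zeros, so we claim nothing about strictly positive densities.

Several of our tools are borrowed. In the finite case, groups were extracted from configurations of independent variables in \cite{matus,dfz,li}. The encoding of clauses in Lemma \ref{onebit} and the passage to disjoint atoms in Lemma \ref{disjoint} adapt ideas of Li \cite{libinary}, who proved undecidability when one variable is required to be binary. The last step of Theorem \ref{rigid} is the classical description of compact Boolean rings (cf.\ \cite{kaplansky}), and compatible factorizations of a probability space are studied in \cite{tsirelson}. Our counters use the box norm \cite{gowers} and the quasirandomness of the inner product \cite{cg}. The use of recurrence for $\Si^1_1$-hardness is due to Harel \cite{harel}; see \cite{ah} for counter machines.

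\section{Preliminaries}

In this section we fix our notation and introduce the problems involved in the reduction. We use standard facts on conditioning from \cite{kallenberg} and on the arithmetical and analytical hierarchies from \cite{rogers}. Hardness refers to computable many-one reductions.

\subsection{Random variables}

Random variables take values in standard Borel spaces, and equalities between them hold almost surely (a.s.). A \emph{bit} is a random variable with values in $\F=\{0,1\}$, and it is \emph{fair} if both values have probability $1/2$. We write $\sigma(X)$ for the $\sigma$-algebra generated by $X$ and the null sets, $L^2(X)$ for the corresponding real Hilbert space, and $\E_X$ for the orthogonal projection onto it.

We write $X\le Y$ if $\sigma(X)\subseteq\sigma(Y)$, that is, if $X$ is a Borel function of $Y$. We write $X\equiv Y$ if $X\le Y\le X$. The \emph{join} $XY$ is the pair $(X,Y)$; products of random variables are written with a dot. The \emph{meet} $X\wedge Y$ is a random variable generating $\sigma(X)\cap\sigma(Y)$. It exists because $L^2(X)$ is separable, and $L^2(X\wedge Y)=L^2(X)\cap L^2(Y)$. Independence of $Y$ and $Z$ given $X$ is written $\indep{X}{Y}{Z}$, and plain independence $\indepc{Y}{Z}$.

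Suppose that $\indepc{Z}{S}$ and $A=g(Z,S)$. For a value $s$ of $S$ we call $A_s:=g(Z,s)$ the \emph{section} of $A$ at $s$. For almost every (a.e.) $s$ it does not depend on the choice of $g$.

\begin{prop}\label{basic}
The following hold.
\begin{enumerate}
\item $\indep{X}{Y}{Z}$ if and only if $\E_{XY}\E_{XZ}=\E_X$. In that case $A\le XY$ and $A\le XZ$ imply $A\le X$.
\item If $X\le Y\le XZ$ and $\indepc{Y}{Z}$, then $X\equiv Y$.
\item Let $\indepc{Z}{S}$ and $A,B\le ZS$. If $A\le BS$, then $A_s\le B_s$ for a.e.\ $s$. If $\indep{S}{A}{B}$, then $\indepc{A_s}{B_s}$ for a.e.\ $s$.
\end{enumerate}
\end{prop}
\begin{proof}
Item 1 is standard. In item 2 we have $\indep{X}{Y}{Z}$, so item 1 applies with $A=Y$. Item 3 follows from Fubini's theorem, as the law of $A_sB_s$ is the conditional law of $AB$ given $S=s$.
\end{proof}

\subsection{Implication problems}

\begin{defn}
An \emph{atom} is an expression $\indep{\vec x}{\vec y}{\vec z}$, where $\vec x$, $\vec y$ and $\vec z$ are tuples of variables, each without repetitions. It is \emph{disjoint} if the three tuples are pairwise disjoint. A \emph{model} interprets the variables as random variables on a common probability space. We write $\Si\models\phi$ if every model of $\Si$ satisfies $\phi$. The relations $\models_{\rm fin}$, $\models_{\rm ent}$, $\models_{\rm disc}$ and $\models_{\rm ac}$ are defined by admitting only models that, respectively, have finite range, are discrete with finite Shannon entropy, are discrete, or are real-valued with a joint Lebesgue density.
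\end{defn}

Here discrete means having countable range. We use the same letter for a variable and its interpretation. The atom $\indep{\vec x}{\vec y}{\vec y}$ says that $\vec y\le\vec x$, so we may use $\le$ and $\equiv$ in sets of atoms.

\subsection{Counter machines}

A \emph{counter machine} $\M$ has counters $1,\ldots,k$, finitely many states, an initial state, and finitely many transitions, some of which are \emph{marked}. A transition has a source state and a target state, and it increments a counter, decrements a counter, or tests a counter for zero. A decrement is possible only if the counter is positive, and a test only if it is zero. A \emph{run} is an infinite sequence of consecutive possible transitions, starting in the initial state with all counters zero. It is \emph{recurring} if marked transitions occur in it infinitely often.

\begin{lem}\label{machines}
For every $\Si^1_1$ set $A\subseteq\N$ there is a computable sequence of machines $\M_n$ such that $n\in A$ if and only if $\M_n$ has a recurring run. If $A$ is $\Si^0_2$, we can also arrange that, for $n\in A$, some run of $\M_n$ has only finitely many unmarked steps.
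\end{lem}
\begin{proof}
Counter machines compute all recursive functions \cite{minsky}. They can also guess a number by means of an unmarked incrementing loop, which a recurring run must eventually leave.

By Kleene's normal form there is a recursive $R$ such that $n\in A$ if and only if some infinite sequence of numbers has $R(n,t)$ for all its finite initial segments $t$. The machine stores $t$, initially empty. It repeatedly checks $R(n,t)$, blocking if this fails, then takes one marked transition and appends a guessed number to $t$.

If $A=\{n\mid\exists m\forall l\,R(n,m,l)\}$ with $R$ recursive, the machine guesses $m$. It then checks $R(n,m,l)$ for $l=0,1,\ldots$ using only marked transitions, and blocks at the first failure.
\end{proof}

\section{Upper bounds}

We begin with the easier half of the classification.

\begin{thm}\label{upper}
The relations $\models$, $\models_{\rm disc}$ and $\models_{\rm ac}$ are $\Pi^1_1$, and $\models_{\rm ent}$ is $\Pi^0_2$.
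\end{thm}
\begin{proof}
Every standard Borel space embeds in $\R$, so a model can be taken to be a law on $\R^n$. We code it by the values of its distribution function at rational points. Being such a code is an arithmetical condition. Let $\vec x^{(m)}$ be obtained by rounding each entry of $\vec x$ up to a multiple of $2^{-m}$ and truncating to $[-m,m]$. By martingale convergence, $\indep{\vec x}{\vec y}{\vec z}$ holds if and only if
\[\lim_{m\to\infty}\E\,\bigl|\Prob(\vec y\in A,\vec z\in B\mid\vec x^{(m)})-\Prob(\vec y\in A\mid\vec x^{(m)})\,\Prob(\vec z\in B\mid\vec x^{(m)})\bigr|=0\]
for all half-open rational boxes $A$ and $B$. A law is discrete if and only if for every $\varepsilon>0$ there is an $N$ such that $N$ boxes of arbitrarily small diameter can cover mass $1-\varepsilon$. It has a density if and only if for every $\varepsilon>0$ there is a $\delta>0$ such that every finite union of boxes with total volume below $\delta$ has mass below $\varepsilon$. All these conditions are arithmetical in the code. Hence in all three cases the existence of a counterexample is $\Si^1_1$.

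For $\models_{\rm ent}$ we take values in $\N$. If the values of $x$ are listed in order of decreasing probability, then $\Prob(x=i)\le1/(i+1)$, and so $\E\log(1+x)\le H(x)$. Conversely, $H(x)\le2\,\E\log(1+x)+\log(\pi^2/6)$ by Gibbs' inequality. An atom amounts to the equations
\[\Prob(\vec x=\vec a,\vec y=\vec b,\vec z=\vec c)\,\Prob(\vec x=\vec a)=\Prob(\vec x=\vec a,\vec y=\vec b)\,\Prob(\vec x=\vec a,\vec z=\vec c).\]
Thus $\Si\not\models_{\rm ent}\phi$ if and only if, for some integer $N\ge1$ and some equation of $\phi$, there is a probability mass function $p$ on $\N^n$ that satisfies $\Si$, has $\sum_j\E\log(1+x_j)\le N$, and violates that equation by at least $1/N$.

Fix $N$ and the equation. By Markov's inequality, such a $p$ has mass at most $\delta_m:=N/\log(m+2)$ outside $\{0,\ldots,m\}^n$. Hence these $p$ are exactly the points of $[0,1]^{\N^n}$ whose restriction to $\{0,\ldots,m\}^n$, for every $m$, has total mass in $[1-\delta_m,1]$, obeys the moment bound, satisfies the equations of $\Si$ up to $4\delta_m$, and violates the chosen equation by at least $1/N-4\delta_m$. This is a computable list of non-strict inequalities between computable continuous functions of finitely many coordinates. By compactness, the existence of a solution is $\Pi^0_1$. So $\not\models_{\rm ent}$ is $\Si^0_2$.
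\end{proof}

\section{Rigidity}

In this section we describe a fixed finite set of atoms whose models carry the structure of a Boolean ring.

\begin{defn}
Take a variable $[f]$ for each function $f(x_1,x_2,x_3,y,z)$ from $\F^5$ to $\F$. In the \emph{standard model}, the five arguments are independent fair bits and $[f]$ is the value of $f$. We let $\Theta$ be the set of all atoms over these variables that are true in the standard model.
\end{defn}

Whenever we assert a dependence or an independence between variables $[f]$, it is one that holds in the standard model and therefore follows from $\Theta$. For a countable set $I$, possibly finite or empty, we give $\F^I$ the coordinatewise operations, the product topology and the uniform (Haar) measure.

\begin{thm}\label{rigid}
For every model of $\Theta$ there are a countable set $I$ and independent uniform random variables $X_1,X_2,X_3$ in $\F^I$ such that
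\[[f]\equiv f(X_1,X_2,X_3)\]
for every polynomial $f(x_1,x_2,x_3)$ of degree at most two.
\end{thm}

We fix a model of $\Theta$ for the rest of the section.

\subsection{Addition}

\begin{lem}\label{group}
There are a countable set $I$ and uniform random variables $Y_y\le[y]$, $Y_z\le[z]$ and $Y_{y+z}\le[y+z]$ in $\F^I$ such that $Y_y+Y_z=Y_{y+z}$ and $Y_y\equiv[y]$.
\end{lem}
\begin{proof}
Let $L=\{z,x_1,z+x_1\}$ and $P=\{y,y+z,y+x_1,y+z+x_1\}$. For $v\in P$ let $\Xi_v$ be the value space of $[v]$, equipped with the law of $[v]$. Let $\Xi$ be the disjoint union of these four measure spaces.

For $u\in L$ and $v\in P$ we have $[u+v]\le[u][v]$. So there are maps $T^u_s:\Xi\to\Xi$, jointly Borel in $s$ and the argument, which send $\Xi_v$ into $\Xi_{u+v}$ and satisfy $T^u_{[u]}([v])=[u+v]$. Since $[u]$ is independent of $[v]$ and of $[u+v]$, the map $T^u_s$ preserves the measure for a.e.\ $s$. Consider the random maps
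\[A=T^z_{[z]},\qquad B=T^{x_1}_{[x_1]},\qquad C=T^{z+x_1}_{[z+x_1]}.\]
Each $[v]$ with $v\in P$ is independent of $[z][x_1][z+x_1]$ and is a.s.\ fixed by the compositions $A^2$, $B^2$, $C^2$ and $ABC$. By Fubini's theorem these four maps are a.s.\ the identity of $\Xi$ modulo null sets. Hence $A=BC$, and $A$ commutes with $B$ and $C$. Now $[z]$ is independent of $[x_1]$ and of $[z+x_1]$. So for a.e.\ $s$ the map $T^z_s$ a.s.\ commutes with $B$ and with $C$, and therefore with $A$. In other words, $T^z_s$ and $T^z_{s'}$ commute for a.e.\ $(s,s')$.

Let $\mathcal H=L^2(\Xi_y)\oplus L^2(\Xi_{y+z})$ and $U_sh=h\circ T^z_s$. For a.e.\ $s$ this is a self-adjoint isometry of $\mathcal H$. For bounded Borel $g$ let $K_g=\int g(s)U_s\,ds$, where we integrate over the law of $[z]$. The operators $K_g$ are self-adjoint and commute with each other. For $v\in\{y,y+z\}$ we have
\[(K_gh)([v])=\E\bigl(g([z])\cdot h([v+z])\bigm|[v]\bigr).\]
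Since $g([z])$ is a bounded function of the independent variables $[v]$ and $[v+z]$, the operator $K_g$ has a bounded integral kernel and is compact. Thus $\mathcal H$ has an orthogonal basis of common eigenvectors of all $K_g$.

Let $h=(\varphi,\psi)$ belong to this basis. If $h'$ is any other basis vector, then $\int g(s)\langle U_sh,h'\rangle\,ds=0$ for all $g$. Hence $U_sh=\chi(s)h$ for a.e.\ $s$, where $\chi(s)=\pm1$. This gives
\[\psi([y+z])=\chi([z])\cdot\varphi([y]).\]
The variables $|\psi([y+z])|$ and $|\varphi([y])|$ are equal and independent, so they are constant. After scaling $h$, both $\varphi$ and $\psi$ take values $\pm1$. The functions $\varphi$ obtained in this way span a dense subspace of $L^2(\Xi_y)$.

Now consider the $\F$-vector space of all triples of bits that have sum zero and are functions of $[y]$, $[z]$ and $[y+z]$, respectively. We have just shown that their first components generate $\sigma([y])$. The components of a triple are pairwise independent, so the means $m_1,m_2,m_3$ of the corresponding signs satisfy $m_1=m_2m_3$, $m_2=m_1m_3$ and $m_3=m_1m_2$. Hence the components are all constant or all fair. It follows that triples which differ modulo the constant triples give orthogonal signs in $L^2([y])$, so the quotient space is countable. Choose representatives of a basis of the quotient, indexed by $I$, and use their components as the coordinates of $Y_y$, $Y_z$ and $Y_{y+z}$. Every nonempty finite sum of coordinates of one of these variables is fair, so all three are uniform.
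\end{proof}

Let $G=\F^I$. For $G$-valued random variables we write $M\doteq M'$ if $M+M'$ is constant.

\begin{lem}\label{additive}
For every function $f(x_1,x_2,x_3)$ there is a $G$-valued $M_f\equiv[f]$, such that $M_{f+g}\doteq M_f+M_g$ for all $f,g$, and $M_{x_1},M_{x_2},M_{x_3}$ are independent and uniform.
\end{lem}
\begin{proof}
We first find $M_f\le[f]$ such that
\begin{equation}\label{mask}
M_f+Y_u\le[f+u]\quad\text{for all }u\in\{y,z,y+z\}.
\end{equation}
Let $u\in\{z,y+z\}$ and $Z=[f+y][f+u]$. Then $\indepc{Z}{[f]}$, and
\[Y_y\le[f+y][f],\qquad Y_u\le[f+u][f],\qquad Y_y+Y_u\le[y+u]\le Z.\]
Taking sections at a suitable value of $[f]$, we obtain $N\le[f+y]$ and $N'\le[f+u]$ with $Y_y+Y_u=N+N'$. The variable $M=Y_y+N=Y_u+N'$ is a function of $[f][y]$ and also of $[f][u]$. As $\indep{[f]}{[y]}{[u]}$, Proposition \ref{basic}.1 gives $M\le[f]$. So $M$ satisfies \eqref{mask} for $y$ and $u$. The two choices of $u$ give variables $M$ whose sum is a function of $[f]$ and also of $[f+y]$, and hence is constant. Either of them therefore satisfies \eqref{mask} in full.

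By \eqref{mask}, the variable
\[M_f+M_g+M_{f+g}=(M_f+Y_y)+(M_g+Y_z)+(M_{f+g}+Y_{y+z})\]
is a function of $[f+y][g+z][f+g+y+z]$, which is independent of $[x_1][x_2][x_3]$. It is also a function of $[x_1][x_2][x_3]$, so it is constant.

Put $N_f=M_f+Y_y$. Then $N_f\le[f+y]\le[f][y]\equiv N_f[f]$, and Proposition \ref{basic}.2 gives $N_f\equiv[f+y]$. Next $M_f\le[f]\le[f+y][y]\equiv M_f[y]$, and the same proposition gives $M_f\equiv[f]$. Finally, $M_{x_j}=N_{x_j}+Y_y$ is uniform because $\indepc{[x_j+y]}{[y]}$, and the $M_{x_j}$ are independent because the $[x_j]$ are.
\end{proof}

\subsection{Multiplication}

Let $\widehat G$ be the space of continuous linear maps $G\to\F$, that is, of finite sums of coordinates. A function $G\to\F$ is \emph{affine} if it is a member of $\widehat G$ plus a constant.

\begin{lem}\label{affine}
The following hold for Borel functions with values in $\F$.
\begin{enumerate}
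\item If $g_1(b)+g_2(c)=g_3(b+c)$ for a.e.\ $(b,c)\in G^2$, then $g_1$ is a.e.\ affine.
\item Suppose that $g(a,\cdot)$ is a.e.\ affine for a.e.\ $a$, and $g(\cdot,b)$ is a.e.\ affine for a.e.\ $b$. Then $g(a,b)$ is a.e.\ the sum of a bilinear form in finitely many coordinates, an affine function of $a$, and an affine function of $b$.
\end{enumerate}
\end{lem}
\begin{proof}
For item 1 let $h_j=(-1)^{g_j}$, and choose $\xi\in\widehat G$ whose Fourier coefficient $\widehat h_3(\xi)$ is nonzero. Integrating against $(-1)^{\xi(c)}$ gives $h_1(b)\widehat h_2(\xi)=(-1)^{\xi(b)}\widehat h_3(\xi)$ for a.e.\ $b$, which proves the claim.

For item 2 write $g(a,b)=g_*(a)+\sum_{i\in I}g_i(a)b_i$ a.e., where for a.e.\ $a$ only finitely many $g_i(a)$ are nonzero. If $e_i$ is the $i$th unit vector, then $g_i(a)=g(a,b)+g(a,b+e_i)$ a.e. Fixing a suitable $b$ shows that $g_i$ is a.e.\ affine. A nonzero affine function equals $1$ on a set of measure at least $1/2$. So by dominated convergence all but finitely many $g_i$ vanish a.e. Fixing $b$ once more shows that $g_*$ is a.e.\ affine.
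\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $X_j=M_{x_j}$. Below, $u,v,w$ are nonzero linear forms in $x_1,x_2,x_3$, and $X_u=u(X_1,X_2,X_3)$, so that $X_u\doteq M_u$. We use repeatedly that continuous functions on a power of $G$ which agree a.e.\ agree everywhere.

For $u\ne v$ we have $[uv]\le[u][v]$, so $M_{uv}=\mu_{u,v}(X_u,X_v)$ for Borel maps with $\mu_{v,u}(b,a)=\mu_{u,v}(a,b)$. If $u,v,w$ is a basis, then by Lemma \ref{additive}
\begin{equation}\label{cocycle}
\mu_{u,v}(a,b)+\mu_{u,w}(a,c)+\mu_{u,v+w}(a,b+c)
\end{equation}
is a.e.\ constant on $G^3$. The same holds with $u$ and $v$ interchanged. Applying Lemma \ref{affine} to each coordinate, we may assume that
\[\mu_{u,v}(a,b)=\beta_{u,v}(a,b)+\alpha_{u,v}(b)+\alpha_{v,u}(a)+\text{const},\]
where $\beta_{u,v}$ is continuous and bilinear, $\beta_{v,u}(b,a)=\beta_{u,v}(a,b)$, and the $\alpha_{u,v}$ are continuous and linear. Comparing terms in \eqref{cocycle} gives, for every basis,
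\[\beta_{u,v}=\beta_{u,w},\qquad\alpha_{u,v}=\alpha_{u,w},\qquad\alpha_{v,u}+\alpha_{w,u}=\alpha_{v+w,u}.\]
Since $u,u+v,w$ is a basis too, it follows that $\beta_{u,v}$ and $\alpha_u:=\alpha_{u,v}$ do not depend on $v$. By the relation between $\beta_{u,v}$ and $\beta_{v,u}$, the map $\beta:=\beta_{u,v}$ does not depend on $u$ either. Thus for $u\neq v$ we have $\alpha_{u+v}=\alpha_u+\alpha_v$ and
\begin{equation}\label{product}
M_{uv}\doteq\beta(X_u,X_v)+\alpha_u(X_v)+\alpha_v(X_u).
\end{equation}

As Boolean functions, $uv+u(u+v)=u$. When we add the corresponding two instances of \eqref{product}, all terms containing $\alpha$ cancel, leaving $X_u\doteq\beta(X_u,X_u)$. Since $\beta(0,0)=0$, we get
\begin{equation}\label{square}
\beta(a,a)=a\quad\text{for all }a\in G.
\end{equation}

Let $\beta_a=\beta(a,\cdot)$ and $\pi_{u,a}=\beta_a+\alpha_u$. The set $\Theta$ contains the atom $\indep{[u]}{[uv]}{[uv+v]}$. By \eqref{product} it says that, for a.e.\ $a$ and $\pi=\pi_{u,a}$, the variables $\pi(X_v)$ and $(\pi+\mathrm{id})(X_v)$ are independent. The variable $(\pi^2+\pi)(X_v)$ is a function of each of them, so it is constant. Hence $\pi_{u,a}$ is idempotent for a.e.\ $a$, and by continuity for all $a$.

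In characteristic two, idempotents whose sum is idempotent commute. Since $\pi_{u,a}+\pi_{v,b}=\pi_{u+v,a+b}$, the maps $\pi_{u,a}$ and $\pi_{v,b}$ commute whenever $u\ne v$. So every $\pi_{u,a}$ commutes with every $\beta_b=\pi_{v,b}+\pi_{v,0}$. Consequently $\alpha_u=\pi_{u,0}$ and $\beta_a=\pi_{u,a}+\pi_{u,0}$ commute with every $\beta_b$. Then $\beta_a$ is a sum of two commuting idempotents, and so is idempotent.

The maps $\xi\mapsto\xi\circ\beta_a$ are therefore commuting idempotents on $\widehat G$. For a fixed $\xi$ there are only finitely many different $\xi\circ\beta_a$, since $\xi\circ\beta$ depends on finitely many coordinates. Let $a_1,\ldots,a_r$ represent them. The compositions of $\xi$ with products of distinct $\beta_{a_l}$, including the empty product, span a finite-dimensional invariant subspace containing $\xi$. Hence $\widehat G$ has a basis of common eigenvectors. Such an eigenvector $\xi$ satisfies $\xi(\beta(a,b))=\chi(a)\xi(b)$ for an additive $\chi:G\to\F$. By \eqref{square}, $\ker\chi\subseteq\ker\xi$, and as $\xi\ne0$ this forces $\chi=\xi$.

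Any basis of $\widehat G$ can serve as the coordinates of the compact group $G$. With the basis just found, $\beta$ becomes coordinatewise multiplication. Let $1$ be the all-ones vector and $t_u=\alpha_u(1)$. Since $\alpha_u$ commutes with $\beta_b$, we have $\alpha_u(b)=t_u\cdot b$. So \eqref{product} becomes
\[M_{uv}\doteq(X_u+t_u)\cdot(X_v+t_v).\]
As $t_u$ is additive in $u$, replacing each $X_j$ by $X_j+t_{x_j}$ removes the constants $t_u$. The variable $M_1\equiv[1]$ is constant. By Lemma \ref{additive} we now have $[f]\equiv M_f\doteq f(X_1,X_2,X_3)$ for all $f$ of degree at most two.
\end{proof}

\section{Boolean constraints}

In this section we use Theorem \ref{rigid} to simulate constraints that refer to the actual values of bits.

\begin{defn}
A \emph{Boolean system} has finitely many variables, some of which are \emph{Boolean} and must be interpreted as bits. It consists of finitely many conditions of the following kinds:
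\begin{enumerate}
\item atoms;
\item propositional formulas over the Boolean variables, required to hold a.s.;
\item statements that a Boolean variable is fair.
\end{enumerate}
\end{defn}

For two sets of conditions on random variables we write $\Lambda\red\Lambda'$ if both of the following hold:
\begin{itemize}
\item if $\Lambda$ has a discrete model (a discrete model of finite entropy), then so does $\Lambda'$;
\item if $\Lambda'$ has a model of any kind, then $\Lambda$ has a model.
\end{itemize}
We call these the \emph{forward} and the \emph{backward} direction. The relation $\red$ is transitive. Each forward direction below only adjoins finitely many fair bits and takes functions of the resulting variables. This preserves discreteness and finiteness of entropy.

\subsection{Reduction to one fair bit}

\begin{lem}\label{onebit}
From a Boolean system $\Lambda$ one can compute a finite set of atoms $\Gamma$ and a variable $b$ such that $\Lambda\red\Gamma\cup\{b\text{ is a fair bit}\}$.
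\end{lem}
\begin{proof}
We first arrange that all Boolean variables are declared fair. Add a fair Boolean variable $n$, and replace each Boolean variable $e$ by a fair one $\hat e$. In formulas, substitute $\hat e+n$ for $e$. In atoms, substitute $\hat e$ for $e$ and add $n$ to the conditioning tuple. If $e$ was declared fair, add the atom $\indepc{\hat e}{n}$. For the forward direction let $n$ be an independent fair bit and $\hat e=e+n$. For the backward direction condition on $n=0$ and let $e=\hat e$.

So assume that the Boolean variables $\vec e$ are all fair and that the formulas are clauses. Let $\Gamma$ contain the atoms of $\Lambda$ and the atom $\indepc{b}{\vec e}$, where $b$ is new. For each $e$ in $\vec e$ add a copy of $\Theta$ on new variables $[f]_e$, together with $[x_1]_e\equiv e$ and $[x_3]_e\equiv b$. Write $r_e$ for $[x_1x_3]_e$ and $r_{\neg e}$ for $[(x_1+1)x_3]_e$. For each clause $\lambda_1\vee\cdots\vee\lambda_m$ add
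\begin{equation}\label{clause}
b\le\vec e\,r_{\lambda_1}\ldots r_{\lambda_m}.
\end{equation}

For the forward direction let $b$ be an independent fair bit. Give the copy for $e$ its standard model, with $x_1=e$, $x_3=b$ and three fresh bits. Then \eqref{clause} holds, because $\vec e$ identifies a true literal $\lambda$ of the clause, and for it $r_\lambda=b$.

For the backward direction apply Theorem \ref{rigid} to the copy for $e$. Since $X_3\equiv b$, we have $|I|=1$. So $X_1\equiv e$ is a fair bit, and we take it as the interpretation of $e$. This does not affect any atom. For each literal $\lambda$, the variable $r_\lambda$ is now equivalent to a bit that vanishes whenever $\lambda$ is false. By \eqref{clause}, $b$ agrees with a function of $\vec e$ on the event that the clause is false. This event is determined by $\vec e$, while $b$ is fair and independent of $\vec e$. Hence the event is null.
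\end{proof}

\subsection{Isolating a coordinate}

Atoms are preserved when we take independent copies of a model, so they cannot force $b$ to be a single fair bit. They can force $b$ to be uniform in some $\F^I$, and we shall cut a model down to one coordinate of $I$.

Let $\indepc{U}{V}$. We say that the pair $(U,V)$ \emph{splits} $X$ if $X\equiv X'X''$ for some $X'\le U$ and $X''\le V$.

\begin{lem}\label{split}
Let $\indepc{U}{V}$.
\begin{enumerate}
\item The variables split by $(U,V)$ are closed under joins and meets. In the definition above, $X'\equiv X\wedge U$ and $X''\equiv X\wedge V$.
\item If $(U,V)$ splits all variables $v$ of a model of a set of atoms $\Gamma$, then the variables $v\wedge U$ form a model of $\Gamma$, and so do the variables $v\wedge V$.
\end{enumerate}
\end{lem}
\begin{proof}
Identify $L^2(UV)$ with $L^2(U)\otimes L^2(V)$, so that $L^2(X)=L^2(X')\otimes L^2(X'')$. Closure under joins is clear. Closure under meets follows from the identity
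\[(H'\otimes H'')\cap(K'\otimes K'')=(H'\cap K')\otimes(H''\cap K'')\]
for closed subspaces. Applied to $X$ and $U$, or to $X$ and $V$, it also identifies $X'$ and $X''$. For item 2, note that $\E_X$ acts on $L^2(U)$ as $\E_{X'}$, and that the $U$-part of a join is the join of the $U$-parts. It remains to restrict the operator identity of Proposition \ref{basic}.1 to $L^2(U)$. The case of $V$ is symmetric.
\end{proof}

\begin{lem}\label{isolate}
From a finite set of atoms $\Gamma$ and a variable $b$ one can compute a finite set of atoms $\Gamma'$ such that
\[\Gamma\cup\{b\text{ is a fair bit}\}\red\Gamma'\cup\{b\text{ is not constant}\}.\]
\end{lem}
\begin{proof}
Let $\V$ consist of $b$ and the variables of $\Gamma$. Let $H$ be the set of the six nonconstant affine functions of $x_1,x_2$. We introduce a variable $w$, variables $v^h$ for $v\in\V\cup\{w\}$ and $h\in H$, and variables $w^p$ for $p\in\F^2$. The set $\Gamma'$ consists of $\Gamma$, a copy of $\Theta$ on new variables, and the following atoms, for all $v\in\V\cup\{w\}$ and $h\in H$:
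\begin{enumerate}[(a)]
\item $v\le w$, \ $\indepc{w}{[x_1][x_2]}$, \ $b\equiv[x_3]$, \ $b^h\equiv[hx_3]$;
\item $v^h\le v[h]$, \ $v^h\le w^h[h]$, \ $v\le v^hv^{h+1}[h]$;
\item $\indep{[h]}{w^h}{w^{h+1}}$;
\item $w^h[x_1][x_2]\equiv w^pw^q[x_1][x_2]$, where $\{p,q\}=h^{-1}(1)$.
\end{enumerate}

For the forward direction let all variables take values in $\N$, and let $w$ code the tuple $\V$. Give $\Theta$ its standard model, with $x_3=b$ and four fresh bits. Let $v^h=v$ if $h(x_1,x_2)=1$, and $v^h=0$ otherwise. Let $w^p=w$ if $(x_1,x_2)=p$, and $w^p=0$ otherwise. Then (a)--(d) hold.

For the backward direction take $G=\F^I$ and $X_1,X_2,X_3$ from Theorem \ref{rigid}. As $b\equiv X_3$ is not constant, $I\ne\emptyset$. If $h\in H$ has linear part $u$, then $[h]\equiv u(X_1,X_2)$, which is uniform and independent of $w$. Let $v^h_a$ be the section of $v^h$ at the value $a\in G$ of $u(X_1,X_2)$, and put
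\[\Pi^u_a=(w^u_a,w^{u+1}_a).\]
By (a)--(c) and Proposition \ref{basic}.3, the following holds for a.e.\ $a$.
\begin{enumerate}[(i)]
\item Each $\Pi^u_a$ is an independent pair that splits every $v\in\V$, with parts $v^u_a$ and $v^{u+1}_a$. Moreover, $b^{x_1}_a\equiv a\cdot X_3$ and $b^{x_1+1}_a\equiv(1+a)\cdot X_3$.
\end{enumerate}

Next take sections at a value $(a,c)$ of $(X_1,X_2)$, and denote the sections of $w^h$ and $w^p$ by $W^h$ and $W^p$. The six variables $W^h$ are the members of the three pairs $\Pi^{x_1}_a$, $\Pi^{x_2}_c$ and $\Pi^{x_1+x_2}_{a+c}$. For a.e.\ $(a,c)$ each of these pairs is independent, and (d) gives $W^h\equiv W^pW^q$ whenever $h^{-1}(1)=\{p,q\}$.

Suppose that $h'$ has a different linear part from $h$. Then $h'$ separates $p$ and $q$, say $h'(p)=1$ and $h'(q)=0$. So $W^p\le W^{h'}$ and $W^q\le W^{h'+1}$. Hence $(W^{h'},W^{h'+1})$ splits $W^h$, and $W^p\equiv W^h\wedge W^{h'}$ by Lemma \ref{split}. In particular, each $W^p$ is the meet of a member of the second pair and a member of the third. We conclude that the following hold for a.e.\ $(a,c)$.
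\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item $\Pi^{x_1}_a$ splits the members of $\Pi^{x_2}_c$ and of $\Pi^{x_1+x_2}_{a+c}$.
\item The members of $\Pi^{x_1}_a$ are obtained from those of $\Pi^{x_2}_c$ and $\Pi^{x_1+x_2}_{a+c}$ by meets and joins.
\end{enumerate}

Let $G_0$ be the set of all $a$ that satisfy (i), and satisfy (ii) and (iii) for a.e.\ $c$. It has measure one. We claim that $\Pi^{x_1}_a$ splits the members of $\Pi^{x_1}_{a'}$ for \emph{all} $a,a'\in G_0$. Indeed, by (ii) it splits the members of $\Pi^{x_2}_c$ for a.e.\ $c$, and those of $\Pi^{x_1+x_2}_d$ for a.e.\ $d$. Choose $c$ such that this applies to $c$ and to $d=a'+c$, and such that (iii) holds for $(a',c)$. The claim then follows from Lemma \ref{split}.1.

Fix $i\in I$. Flipping the $i$th coordinate preserves the measure, so there are $a,a'\in G_0$ that differ only at $i$, with $a_i=1$ and $a'_i=0$. Let $U=w^{x_1}_a$ and $V'=w^{x_1+1}_{a'}$. By (i) and Lemma \ref{split}.2, the variables $v\wedge V'$ form a model of $\Gamma$. By (i), the claim and Lemma \ref{split}.1, they are split by $\Pi^{x_1}_a$. So the variables $v\wedge V'\wedge U$ form a model of $\Gamma$ as well. Finally,
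\[b\wedge V'\wedge U\equiv\bigl((1+a')\cdot X_3\bigr)\wedge(a\cdot X_3).\]
The only index $j$ with $a'_j=0$ and $a_j=1$ is $i$. So this meet is equivalent to the $i$th coordinate of $X_3$, which is a fair bit.
\end{proof}

\subsection{Disjoint atoms}

\begin{lem}\label{disjoint}
From a finite set of atoms $\Gamma$ and a variable $b$ one can compute a finite set $\Si$ of disjoint atoms and an atom $\phi$ of the form $\indepc{x}{y}$, with $x$ and $y$ distinct, such that
\[\Gamma\cup\{b\text{ is not constant}\}\red\Si\cup\{\neg\phi\}.\]
\end{lem}
\begin{proof}
Add to $\Gamma$ a new variable $c$ with $c\equiv b$. In each atom $\indep{\vec x}{\vec y}{\vec z}$, delete the variables of $\vec x$ from $\vec y$ and $\vec z$; this does not change its meaning. For each variable $v$ take two variables $v'$ and $v''$, and let $\vec r_v$ list all $u'$ and $u''$ with $u\ne v$. Let $\Si$ consist of the atoms
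\[\indep{v''}{v'}{\vec r_v}\qquad\text{and}\qquad\indep{v'}{v''}{\vec r_v}\]
for each $v$, and the atom $\indep{\vec x'}{\vec y\,'}{\vec z\,''}$ for each $\indep{\vec x}{\vec y}{\vec z}$ in $\Gamma$. Let $\phi$ be $\indepc{b'}{c'}$. For the forward direction take $v'=v''=v$.

For the backward direction let $v^*=v'\wedge v''$. For every bounded real $r\le\vec r_v$ we have $\E_{v'}r=\E_{v'v''}r=\E_{v''}r$, so this variable is a function of $v^*$. Therefore
\begin{equation}\label{markov}
\indep{v^*}{v'v''}{\vec r_v}.
\end{equation}
In particular $b^*$ is not constant, since $\phi$ fails. For an atom of $\Gamma$ we have $\indep{\vec x'}{\vec y^{\,*}}{\vec z^{\,*}}$, and we replace the conditioning variables $x'$ by $x^*$ one at a time. Let $\vec t$ list the other conditioning variables at the current stage. Then $\vec y^{\,*}\vec z^{\,*}\vec t\le\vec r_x$. By \eqref{markov}, the conditional law of $\vec y^{\,*}\vec z^{\,*}$ given $x'\vec t$ equals its conditional law given $x^*\vec t$, so the replacement preserves the atom. Hence the variables $v^*$ form a model of $\Gamma$.
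\end{proof}

\section{Hardness}

In this section we express the existence of a recurring run by a Boolean system. Counters are treated in subsection \ref{registers}, and the reduction is completed in subsection \ref{hardproof}.

\subsection{Registers}\label{registers}

\begin{defn}
Let $\indepc{X}{Y}$ and let $f=g(X,Y)$ be a bit. With $(\tilde X,\tilde Y)$ an independent copy of $(X,Y)$, we put
\[d(X,Y,f)=-\log_2\E\,(-1)^{g(X,Y)+g(X,\tilde Y)+g(\tilde X,Y)+g(\tilde X,\tilde Y)}.\]
\end{defn}

Each of the four pairs has the law of $(X,Y)$, so this number does not depend on the choice of $g$.

\begin{lem}\label{depth}
Let $X,Y,f$ be as above.
\begin{enumerate}
\item We have $0\le d(X,Y,f)<\infty$, and $d(X,Y,0)=0$.
\item Let $\xi,\eta$ be fair bits such that $X,Y,\xi,\eta$ are mutually independent, and let $\varepsilon\in\{0,1\}$. Suppose that $X'\le X\xi$, that $Y'\le Y\eta$, and that $f'=f+\varepsilon\cdot\xi\cdot\eta$ is a function of $X'Y'$. Then
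\[d(X',Y',f')=d(X,Y,f)+\varepsilon.\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $T:L^2(Y)\to L^2(X)$ be the integral operator with kernel $(-1)^g$. The expectation in the definition is at most $1$, and it is the squared Hilbert--Schmidt norm of $TT^*$. It is positive because $T\ne0$. This proves item 1.

For item 2 we obtain the copy of $(X',Y')$ from an independent copy of $(X,\xi,Y,\eta)$. The exponent for $f'$ is then the exponent for $f$ plus $\varepsilon\cdot(\xi+\tilde\xi)\cdot(\eta+\tilde\eta)$. The two summands are independent, and the sign corresponding to the second has mean $2^{-\varepsilon}$.
\end{proof}

Let $Z\le K$, where the variable $K$ will be fixed below. We say that $(X,Y,f)$ is a \emph{register over $Z$} if $f$ is a bit and
\[\indep{Z}{X}{Y},\qquad\indep{Z}{XY}{K},\qquad f\le XYZ.\]
Then, given a.e.\ value of $K$, the variables $X$ and $Y$ are independent, $f$ is a function of them, and the conditional law of the triple depends only on the value of $Z$. The \emph{content} of the register is the number $d$ computed from this conditional law. It is defined by integrals against probability kernels, so it is a Borel function of $Z$. By Lemma \ref{depth} it takes values in $[0,\infty)$.

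\subsection{Hardness proof}\label{hardproof}

Let $\M$ be a machine with counters $1,\ldots,k$. We add a counter $0$, called the \emph{timer}. By convention, exactly the unmarked transitions decrement it, and no transition increments or tests it. At a marked transition it will be allowed to change arbitrarily.

The Boolean system $\Lambda_\M$ has ordinary variables $S,V$ and $X_j,Y_j,X'_j,Y'_j$, for $0\le j\le k$. Its Boolean variables are $D,O,R,C_1,C_2$, the variables $\varepsilon_j,\xi_j,\eta_j,f_j,f'_j$, for $0\le j\le k$, and two tuples $\tau$ and $q$ long enough to code a transition and a state. Informally, $S$ is a random step of a run, and $V$ is the configuration before that step if $D=0$ and after it if $D=1$. We abbreviate $K=SVD$, $S_0=SR$, and $S_j=S$ for $j\ge1$. The conditions are as follows.
\begin{enumerate}[(M1)]
\item $D,O,C_1,C_2$ are fair, and $\indepc{D}{S}$. The variables $V,C_1,C_2$ are mutually independent. If $C_1=C_2=1$, then $D=0$.
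\item $\tau O\le S$ and $q\le V$. The tuple $\tau$ codes a transition, and $q$ codes its source if $D=0$ and its target if $D=1$.
\item $R=1$ exactly if $D=1$ and $\tau$ is marked. Also, $\varepsilon_j=1$ exactly if either $D=0$ and $\tau$ decrements $j$, or $D=1$ and $\tau$ increments $j$.
\item $(X_j,Y_j,f_j)$ is a register over $S_j$, and $(X'_j,Y'_j,f'_j)$ is a register over $V$.
\item $\xi_j$ and $\eta_j$ are fair, and $\xi_j$, $\eta_j$ and $X_jY_jK$ are mutually independent. Furthermore,
\[X'_j\le X_j\xi_jK,\qquad Y'_j\le Y_j\eta_jK,\qquad f'_j=f_j+\varepsilon_j\cdot\xi_j\cdot\eta_j.\]
\item If $\tau$ tests $j$ for zero, then $f_j=0$. If $O=1$ and $D=0$, then $q$ is the initial state and $f'_j=0$ for all $j\ge1$.
\end{enumerate}

\begin{lem}\label{runtomodel}
If $\M$ has a recurring run, then $\Lambda_\M$ has a discrete model. If the run has only finitely many unmarked steps, the model has finite entropy.
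\end{lem}
\begin{proof}
Let $\tau_t$ be the transition taken at step $t\in\N$. Let $q_t$ and $c_j(t)$, for $j\ge1$, be the state and the counter values before it. Let $c_0(t)$ be the least $r\ge0$ such that $\tau_{t+r}$ is marked. Thus $c_0(t+1)=c_0(t)-1$ whenever $\tau_t$ is unmarked.

Let $\Prob(S=t)=2^{-t-1}$, let $D$ be an independent fair bit, and let $V=S+D\in\N$. Put $\tau=\tau_S$ and $q=q_V$, let $O$ indicate the event $S=0$, and define $R$ and $\varepsilon_j$ by (M3). The probability $\Prob(D=0\mid V=t)$ is $1$ for $t=0$ and $1/3$ otherwise. As this is at least $1/4$, we can adjoin bits $C_1,C_2$ satisfying (M1).

The number $a_j=c_j(V)-\varepsilon_j$ is a nonnegative integer determined by $S_j$. Indeed, it equals $\min\{c_j(S),c_j(S+1)\}$, except when $j=0$ and $\tau$ is marked, in which case it equals $c_0(S+R)$. Given $K$, let $X_j$ and $Y_j$ be independent uniform binary words of length $a_j$, and let $f_j$ be their inner product modulo $2$. Let $\xi_j$ and $\eta_j$ be fresh fair bits. If $\varepsilon_j=1$, obtain $X'_j$ and $Y'_j$ by appending $\xi_j$ to $X_j$ and $\eta_j$ to $Y_j$. Otherwise let $X'_j=X_j$ and $Y'_j=Y_j$. Let $f'_j$ be the inner product of $X'_j$ and $Y'_j$. Given $K$, these two words are independent and uniform of length $c_j(V)$. Hence (M4)--(M6) hold.

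The model is discrete, and its entropy in bits is at most a constant plus $2\sum_j\E\,c_j(V)$. We have $c_j(t)\le t$ for $j\ge1$. If there are only finitely many unmarked steps, then $c_0$ is bounded, and so the entropy is finite.
\end{proof}

\begin{lem}\label{modeltorun}
If $\Lambda_\M$ has a model, then $\M$ has a recurring run.
\end{lem}
\begin{proof}
Let $a_j$ and $c_j$ be the contents of the registers $(X_j,Y_j,f_j)$ and $(X'_j,Y'_j,f'_j)$. We regard $\tau$ and $O$ as Borel functions of $S$, each $a_j$ as a Borel function of $S_j$, and $q$ and $c_j$ as Borel functions of $V$. With $R$ and $\varepsilon_j$ given by (M3), all of these are Borel functions of $K$. Condition on a value of $K$ and apply Lemma \ref{depth}. By (M4)--(M6), the following hold for a.e.\ value of $K$:
\begin{equation}\label{local}
\begin{array}{l}
0\le a_j<\infty\text{ and }c_j=a_j+\varepsilon_j;\\
a_j=0\text{ if $\tau$ tests $j$ for zero};\\
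q\text{ is initial and }c_1=\cdots=c_k=0\text{ if $O=1$ and $D=0$}.
\end{array}
\end{equation}

By (M1) and (M2) we have
\[\Prob(O=1,D=0)=\tfrac14,\qquad\Prob(D=1\mid S)=\tfrac12,\qquad\Prob(D=0\mid V)\ge\tfrac14.\]
We draw a sequence $K_0,K'_0,K_1,K'_1,\ldots$ of values of $K$ as follows. First $K_0$ is drawn from the law of $K$ given $O=1$ and $D=0$. Then $K'_t$ is drawn from the law of $K$ given $S=S(K_t)$ and $D=1$, and $K_{t+1}$ from the law of $K$ given $V=V(K'_t)$ and $D=0$. By the three bounds and induction, the law of each term is absolutely continuous with respect to the law of $K$. So we can fix an outcome in which every term meets the conditions under which it was drawn, and satisfies \eqref{local} and the propositional part of (M2).

Let $\tau_t=\tau(K_t)=\tau(K'_t)$. This transition leads from $q(K_t)$ to $q(K'_t)=q(K_{t+1})$. Suppose that $j\ge1$, or that $j=0$ and $\tau_t$ is unmarked. Then $S_j$ has the same value at $K_t$ and $K'_t$, and hence so has $a_j$. Therefore
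\[c_j(K_{t+1})-c_j(K_t)=c_j(K'_t)-c_j(K_t)=\varepsilon_j(K'_t)-\varepsilon_j(K_t).\]
This is $1$ if $\tau_t$ increments $j$, it is $-1$ if $\tau_t$ decrements $j$, and it is $0$ otherwise. By \eqref{local}, the sequence starts in the initial state with counters $1,\ldots,k$ at zero, no counter is ever negative, and $c_j(K_t)=0$ when $\tau_t$ tests $j$. So $\tau_0,\tau_1,\ldots$ is a run. The timer values $c_0(K_t)$ are finite and nonnegative, and they drop by one at each unmarked step. Hence the steps cannot all be unmarked from some point on, and the run is recurring.
\end{proof}

\begin{thm}\label{reduction}
From a counter machine $\M$ one can compute a finite set $\Si$ of disjoint atoms and a disjoint atom $\phi$ of the form $\indepc{x}{y}$ with the following properties.
\begin{enumerate}
\item If $\M$ has no recurring run, then $\Si\models\phi$.
\item If $\M$ has a recurring run, then $\Si\cup\{\neg\phi\}$ has a discrete model, and also a real-valued model with a $C^\infty$ joint density.
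\item If $\M$ has a run with only finitely many unmarked steps, then $\Si\not\models_{\rm ent}\phi$.
\end{enumerate}
\end{thm}
\begin{proof}
Lemmas \ref{onebit}, \ref{isolate} and \ref{disjoint} give $\Si$ and $\phi$ with $\Lambda_\M\red\Si\cup\{\neg\phi\}$. All claims except the one about densities follow from Lemmas \ref{runtomodel} and \ref{modeltorun}.

For that claim, take a discrete model with values in $\N$. Replace each variable $v$ by $v+N_v$, where the $N_v$ are independent of each other and of the model, and have a $C^\infty$ density with compact support in $(0,1)$. The new vector has a $C^\infty$ density. Since $v+N_v\equiv(v,N_v)$, it satisfies the same disjoint atoms as the old one.
\end{proof}

Combining this with Lemma \ref{machines} and Theorem \ref{upper}, we obtain the main result.

\begin{thm}\label{main}
The relations $\models$, $\models_{\rm disc}$ and $\models_{\rm ac}$ are $\Pi^1_1$-complete, and $\models_{\rm ent}$ is $\Pi^0_2$-complete. This remains true if all atoms are disjoint and the conclusion has the form $\indepc{x}{y}$.
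\end{thm}

\begin{cor}
No deduction system with finite deductions, whose correctness is decidable or even hyperarithmetical, is sound and complete for $\models$, $\models_{\rm disc}$ or $\models_{\rm ac}$. Here deductions may contain new variables, marginal identity atoms, or any other symbols.
\end{cor}
\begin{proof}
Provability in such a system is $\Si^1_1$, and a $\Pi^1_1$-complete set is not.
\end{proof}

The \emph{entropy vector} of a discrete random vector lists the entropies of all its subvectors. Some authors define the set of entropy vectors using finite ranges and others using finite entropy. The two sets have the same closure (see \cite{akns}), but they are not equal.

\begin{cor}
There is a discrete random vector of finite entropy whose entropy vector is not that of any random vector of finite range.
\end{cor}
\begin{proof}
The relation $\models_{\rm fin}$ is $\Pi^0_1$ \cite{akns} and contains $\models_{\rm ent}$. By Theorem \ref{main} the containment is strict. So some implication holds for finite ranges but has a counterexample of finite entropy. The entropy vector of this counterexample determines which atoms it satisfies, so no vector of finite range has the same entropy vector.
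\end{proof}

For reasons of complexity, $\models_{\rm fin}$ and $\models_{\rm ent}$ differ from each other and from $\models_{\rm disc}$ and $\models$. We close with an elementary example that separates the last two relations.

\begin{exa}
Call $(a,b,c)$ a \emph{triangle} if the three variables are pairwise independent and each is a function of the other two. Discrete variables forming a triangle are uniform on finite sets of the same size \cite{zy97}. Let $\Si$ say that $(a,b,c)$ and $(a',b,c')$ are triangles and that $a'\le a$. Then $\Si\models_{\rm disc}a\le a'$. Now let $a$ and $b$ be independent and uniform in $\F^\N$, let $a'$ be $a$ with its first coordinate deleted, and put $c=a+b$ and $c'=a'+b$. This is a model of $\Si$ in which $a\not\le a'$.
\end{exa}

\end{document}
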